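\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.4cm,right=2.4cm,top=3cm,bottom=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{say}[theorem]{}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb C}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bP}{\mathbb P}
\newcommand{\Kb}{\overline K}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Xiao's conjecture and the Picard number of the fixed part}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a non-isotrivial family of complex curves of genus $g$ whose
Jacobians have a fixed part $A$ of dimension $q$ and Picard number
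$\rho$. Assume that the level one part of $H^3(A)$ lies in the ideal
generated by divisor classes. We prove that $q\leq g/2+O(\rho^2)$, and
that $q\leq (g+\rho)/2$ if $\End(A)$ is commutative and $g/\rho$ is
large. The modified Xiao conjecture follows for such families when
$\rho\leq 2$ and $g$ is large. We also show that the corresponding
bound for the unitary rank fails, by a positive proportion of $g$, in
every odd gonality.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $f:S\to B$ be a non-isotrivial fibration of a smooth complex
projective surface, with fibres of genus $g\geq2$. The \emph{fixed
part} of $f$ is the largest abelian subvariety $A$ of the Jacobian of
the geometric generic fibre that is defined over $\bC$. Its dimension
$q$ is at least the relative irregularity $q_f=q(S)-g(B)$, and the two
numbers agree after a finite base change. Xiao proved that
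\begin{equation}\label{fivesix}
  q_f\leq (5g+1)/6
\end{equation}
in \cite{X1}, and that $q_f\leq(g+1)/2$ for $B=\bP^1$ in \cite{X2}. He
conjectured the second inequality for every base. After the
counterexamples of \cite{P,AP} the conjecture was modified to
$q_f\leq g/2+1$, see \cite{BGN}.

The modified conjecture is known when the fibres are hyperelliptic
\cite{Cai}, have maximal Clifford index \cite{BGN}, or are plane
quintics \cite{FNP}. In general it is open even whether the
coefficient $5/6$ can be replaced by $1/2+o(1)$. Without assumptions on
the fibres, Pirola \cite{P} obtained Xiao's inequality when an
Abel--Jacobi map from $B$ to a primitive intermediate Jacobian of $A$
is constant.

We allow this map to vary, and we make no assumption on the base or on
the linear series of the fibres. We require the following of the fixed
part.
\begin{itemize}
\item[(D)] Every rational sub-Hodge structure of $H^3(A,\bQ)$ with no
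  $(3,0)$-part is contained in $H^1(A,\bQ)\wedge\NS(A)$.
\end{itemize}
Condition (D) holds, for instance, if all the simple factors of $A$
have odd dimension and a totally real field as endomorphism algebra,
see Lemma \ref{symplectic}. Our main result is the following.

\begin{theorem}\label{main}
  Let $f$ be a non-isotrivial fibration of genus $g$, whose fixed part
  $A$ has dimension $q>0$ and Picard number $\rho$. Assume that $A$
  satisfies {\rm (D)} and that $g\geq10^{10}\rho$.
  \begin{enumerate}
  \item[(i)] If $\End(A)$ is commutative, or if $\rho\leq2$, then
    $2q\leq g+\rho$.
  \item[(ii)] In any case $2q\leq g+2\rho^2-1$.
  \end{enumerate}
\end{theorem}

So under (D) the modified conjecture is true for $\rho\leq2$ and $g$
large. Since $q\leq g$, we also get $q\leq g/2+O(\rho^2)$ in every
genus, with an absolute constant. The case $\rho=1$ is essentially
contained in \cite{P}. We do not prove the conjecture in full: the
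theorem gives nothing if (D) fails, or if $A$ is a product of elliptic
curves. We have not tried to optimize the constant $10^{10}$.

The fixed part contributes to the flat unitary summand of
$f_*\omega_{S/B}$, whose rank is the \emph{unitary rank} $u_f\geq
q_f$. The bound of \cite{BGN} in terms of the Clifford index holds for
$u_f$ too \cite{GST}. On the other hand Lu \cite{Lu} showed that
$u_f\leq g/2+1$ is false in general. It is natural to ask whether this
inequality is restored once the gonality is large enough. Our second
result shows that it is not.

\begin{theorem}\label{examples}
  Let $k\geq3$ be odd and let $g>(k-1)(k-2)$ be a multiple of
  $k(k-1)/2$. There is a non-isotrivial fibration of genus $g$ whose
  general fibre has gonality $k$ and such that
  $u_f\geq\frac g2+\frac g{2k}$.
\end{theorem}

The proof of Theorem \ref{main} has two ingredients. The first one
develops the method of \cite{P} and uses the rational Hodge structure
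of $A$. We compute the orthogonal projection to the fixed part of the
adjoint forms of \cite{CP}, and we find that it vanishes on a subspace
of codimension at most $\rho$. This gives the bound, unless the adjoint
forms themselves vanish on that subspace. For a constant subspace, such
a vanishing leads to a map onto a fixed curve, as in \cite{PT,GST}. Our
subspace moves with the fibre, and the second ingredient deals with
this. The subspace defines a foliation on $S$, and each tangency of the
foliation with a fibre forces a deep cusp on a projective model of the
fibre. Castelnuovo's bound limits these cusps, and we deduce that the
fibres are double covers of a fixed curve.

In \S\ref{sec:prel} we fix the notation and compute the projection of
the adjoint forms. The foliation is studied in \S\ref{sec:fol}. The two
theorems are proved in \S\ref{sec:proof}.

\section{Preliminaries on the fixed part}\label{sec:prel}

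\begin{say}\label{setting}
  Set $K=\bC(B)$ and $F=\bC(S)$, let $C$ be the generic fibre of $f$,
  and fix a non-constant $t\in K$. After a finite base change we can
  assume that $q=q_f$, that all the automorphisms of $C_{\Kb}$ are
  defined over $K$, and that every isotrivial quotient of $C$ by an
  involution is constant. Choose a splitting of rational Hodge
  structures
  \[
    H^1(S,\bQ)=f^*H^1(B,\bQ)\oplus H .
  \]
  Restriction identifies $H$ with the monodromy invariants in the first
  cohomology of a smooth fibre, so $H\cong H^1(A,\bQ)$. Through this
  identification $\Aut(C)$ acts on $H$ by Hodge automorphisms. Set
  $V=H^{1,0}$. Then $V_K=V\otimes_\bC K$ is a subspace of
  $H^0(C,\omega_C)$ of dimension $q$. We denote by
  $\nabla:V_K\to V_K$ the derivative of the coefficients with respect
  to $t$.
\end{say}

\begin{say}
  For a rational $1$-form $\sigma$ on $S$ let $\sigma_C$ be its
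  restriction to $C$. Let $W$ be the $K$-span of $dt$ and of the
  holomorphic $1$-forms on $S$. Restriction gives an exact sequence
  \[
    0\to K\,dt\to W\to V_K\to0 .
  \]
  For $\sigma,\tau\in W$ the \emph{adjoint form}
  $\{\sigma,\tau\}\in H^0(C,\omega_C)$ is defined by
  $\sigma\wedge\tau=dt\wedge\{\sigma,\tau\}$. This pairing is
  $K$-bilinear and alternating, and $\{dt,\tau\}=\tau_C$.

  Let $\omega\in H^0(C,\omega_C)$ and $\gamma\in V$. The $2$-form
  $dt\wedge\omega$ has poles only along fibres. Locally on $B$ it
  becomes holomorphic after multiplication by a power of a local
  parameter. The direct image of its product with $\bar\gamma$ is then
  a closed current of type $(1,0)$, i.e.\ a holomorphic form. Hence
  $f_*(dt\wedge\omega\wedge\bar\gamma)$ is a rational $1$-form on $B$.
  Let $e_1$ be the polarization of $H$ given by the intersection form
  of a fibre. The formula
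  \[
    f_*(dt\wedge\omega\wedge\bar\gamma)=e_1(\pi(\omega),\bar\gamma)\,dt,
    \qquad\gamma\in V,
  \]
  defines a $K$-linear projection $\pi:H^0(C,\omega_C)\to V_K$. On a
  general fibre $\pi$ is the orthogonal projection onto $V$, so it
  commutes with $\Aut(C)$. Its kernel has dimension $g-q$.
\end{say}

\begin{proposition}\label{formula}
  If $A$ satisfies {\rm (D)}, there are $E_1,\dots,E_\rho\in\End(V)$
  and $K$-linear maps $\ell_1,\dots,\ell_\rho:W\to K$, with
  $\ell_1(dt)=1$, such that
  \begin{equation}\label{projection}
    \pi\{\sigma,\tau\}=\sum_{i=1}^{\rho}
    \bigl(\ell_i(\sigma)E_i\tau_C-\ell_i(\tau)E_i\sigma_C\bigr),
    \qquad\sigma,\tau\in W .
  \end{equation}
  If $\End(A)$ is commutative or $\rho\leq2$, the $\ell_i$ can be
  chosen invariant under $\Aut(C)$.
\end{proposition}

\begin{proof}
  Complete $e_1$ to a basis $e_1,\dots,e_\rho$ of the space of Hodge
  classes in $\bigwedge^2H^*$ and write $e_i(x,y)=e_1(E_ix,y)$. The
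  $E_i$ are symmetric endomorphisms of the Hodge structure $H$, and
  $E_1$ is the identity. Cup product and the Gysin map give a morphism
  of Hodge structures
  \[
    \Phi:\textstyle\bigwedge^3H\to H^3(S,\bQ)\to H^1(B,\bQ)(-1).
  \]
  The image of its transpose is a sub-Hodge structure of
  $\bigwedge^3H^*$ of level at most one. Since $H^*\cong H(1)$,
  condition (D) shows that $\Phi=\sum_i\lambda_i\wedge e_i$ for some
  linear maps $\lambda_i:H\to H^1(B,\bQ)$. Take
  $\alpha,\beta,\gamma\in V$. The class
  $\Phi(\alpha\wedge\beta\wedge\bar\gamma)$ is represented by the
  holomorphic form $f_*(\alpha\wedge\beta\wedge\bar\gamma)$, and
  $e_i(\alpha,\beta)=0$. Write the $(1,0)$-part of $\lambda_i(\alpha)$
  as $\ell_i(\alpha)\,dt$. We get
  \[
    e_1(\pi\{\alpha,\beta\},\bar\gamma)=\sum_i\bigl(
    \ell_i(\alpha)e_i(\beta,\bar\gamma)
    -\ell_i(\beta)e_i(\alpha,\bar\gamma)\bigr).
  \]
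  This is \eqref{projection} for $\sigma,\tau\in V$. Extend the
  $\ell_i$ to $W$ by setting $\ell_1(dt)=1$ and $\ell_i(dt)=0$ for
  $i>1$. For $\sigma=dt$ both sides of \eqref{projection} equal
  $\tau_C$, so the formula holds on $W$.

  If $\End(A)$ is commutative, the $E_i$ are central in the algebra of
  Hodge endomorphisms of $H$. By Albert's classification the same is
  true for $\rho\leq2$. Indeed a repeated simple factor, a factor of
  type II, or a factor of type IV with non-commutative endomorphism
  algebra would give $\rho\geq3$, and in the remaining cases the
  symmetric endomorphisms are central. So the $E_i$ commute with
  $\Aut(C)$. Then \eqref{projection} remains true if all the $\ell_i$
  are composed with the same automorphism, and we can average over
  $\Aut(C)$.
\end{proof}

The next lemma is only needed to provide examples. The argument is
standard in work on the general Hodge conjecture for abelian varieties.

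\begin{lemma}\label{symplectic}
  Assume that the complexified Hodge group of $A$ is a product
  $G=\prod_i\operatorname{Sp}(H_i)$ and that $H^1(A,\bC)$ is a sum of
  copies of the standard representations $H_i$. Then $A$ satisfies
  {\rm (D)}.
\end{lemma}

\begin{proof}
  The highest weight of an irreducible summand of $H^3(A,\bC)$ is given
  by partitions of total size $1$ or $3$. The Hodge cocharacter has
  weights $\pm1$ on each $H_i$, so a summand of size $3$ contains a
  vector of type $(3,0)$. Hence a sub-Hodge structure with no
  $(3,0)$-part is, over $\bC$, a sum of copies of the $H_i$. By the
  first fundamental theorem of invariant theory such copies lie in
  $H^1(A,\bC)\wedge H^2(A,\bC)^G$, and
  $H^2(A,\bC)^G=\NS(A)\otimes\bC$.
\end{proof}

The assumption of the lemma holds if $\End(A)\otimes\bQ$ is a totally
real field of degree $e$ and $\dim A/e$ is odd \cite{R}. It also holds
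for products of such varieties \cite{Haz}.

\begin{say}
  From now on $v$ denotes a $\bC$-derivation of $F$ with $v(t)=1$. So
  $v$ is a rational vector field on $S$ lifting $d/dt$. We write
  $\langle\sigma,v\rangle\in F$ for its contraction with a rational
  $1$-form. We need the Castelnuovo--de Franchis theorem in the
  following form.
\end{say}

\begin{lemma}\label{cdf}
  Let $\sigma_1,\dots,\sigma_u$, with $u\geq2$, be holomorphic
  $1$-forms on $S$ whose restrictions to $C$ are independent. Assume
  that $\langle\sigma_i,v\rangle\in K$ for all $i$. Then $\ker v$ is
  the function field of a smooth projective curve $Y$ of genus at least
  $u$. The induced map $C\to Y_K$ has degree $e\geq2$, and
  $e(u-1)\leq g-1$.
\end{lemma}

\begin{proof}
  The rational forms $\sigma_i'=\sigma_i-\langle\sigma_i,v\rangle dt$
  are closed. They vanish on $v$, so they are proportional over $F$.
  The function $y=\sigma_1'/\sigma_2'$ is not in $K$ and satisfies
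  $dy\wedge\sigma_2'=0$, i.e.\ $v(y)=0$. Thus $\ker v=\bC(Y)$ for a
  curve $Y$, and $C\to Y_K$ is not constant. Writing
  $\sigma_i'=h_i\,dy$ we get $v(h_i)=0$ in the same way. So the
  $\sigma_i'$ come from rational forms on $Y$. These are regular,
  because their pull-backs to $C$ are. We have $e\geq2$ since $f$ is
  not isotrivial. The inequality follows from the Riemann--Hurwitz
  formula.
\end{proof}

\begin{say}
  Let $X\subset\bP^n$, with $n\geq2$, be an integral nondegenerate
  curve of degree $d$ in characteristic zero. Castelnuovo's bound holds
  for the arithmetic genus \cite[Ch.~3]{H}, and it implies
  \begin{equation}\label{castelnuovo}
    p_a(X)\leq\frac{d^2}{2(n-1)}\leq\frac{d^2}{n}.
  \end{equation}
\end{say}

\section{A lemma on foliations}\label{sec:fol}

\begin{say}\label{filtration}
  Set $R=\{\langle\sigma,v\rangle:\sigma\in W\}$. This is a
  $K$-subspace of $F$ containing $K$. Write $\dim R=r+1$. Define
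  \[
    V_0=V_K,\qquad
    V_1=\{\sigma_C:\sigma\in W,\ \langle\sigma,v\rangle\in K\},\qquad
    V_{i+1}=\{\omega\in V_i:\nabla\omega\in V_i\}\quad(i\geq1).
  \]
  These are $K$-subspaces and $V_1$ has codimension $r$. For $i\geq1$
  the operator $\nabla$ induces a $K$-linear injection
  $V_i/V_{i+1}\to V_{i-1}/V_i$. Therefore
  \begin{equation}\label{codim}
    \dim V_j\geq q-jr .
  \end{equation}
  Since $v$ preserves $K$, its Lie derivative $L$ acts on the rational
  differentials of $C$ over $K$. Holomorphic forms on $S$ are closed,
  so Cartan's formula gives
  $L\sigma_C=\nabla\sigma_C+d\langle\sigma,v\rangle$ on $C$, for
  $\sigma\in W$. Hence $L=\nabla$ on $V_1$. In particular, if
  $\omega\in V_j$, then $\omega,L\omega,\dots,L^j\omega$ are regular on
  $C$.
\end{say}

\begin{say}\label{poles}
  Let $p$ be a point of $C_{\Kb}$ with local parameter $z$. On
  $\Kb((z))$ we have $v=\partial+v(z)\,\partial/\partial z$, where
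  $\partial$ differentiates the coefficients with respect to $t$. Let
  $m_p\geq0$ be the order of the pole of $v(z)$ at $p$ and set
  $D=\sum_pm_pp$. Then
  \begin{equation}\label{growth}
    R\subset H^0(C,D),\qquad
    v\bigl(H^0(C,nD)\bigr)\subset H^0(C,(n+2)D)\quad(n\geq0).
  \end{equation}
  Moreover
  \begin{equation}\label{order}
    \ord_pv(h)=\ord_ph-m_p-1\qquad
    \text{if }m_p\geq1\text{ and }\ord_ph\neq0 .
  \end{equation}
\end{say}

\begin{lemma}\label{local}
  Assume that $m=m_p\geq1$. There is $w\in\Kb[[z]]$ of order $m+1$ such
  that, for every $j\geq1$ and every $\omega\in V_j$,
  \[
    \omega\in\Kb[[w]]\,dw+z^{j(m+1)-1}\Kb[[z]]\,dz .
  \]
\end{lemma}

\begin{proof}
  Write $v(z)=\varepsilon z^{-m}$ with $\varepsilon$ a unit. The
  equation $v(w)=-1$ reads
  $\varepsilon\,\partial w/\partial z=-z^m(1+\partial w)$. It can be
  solved term by term with $w(0)=0$, and the solution has order $m+1$.
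  The ring $\Kb[[w]]$ is stable under $v$.

  Let $h\in\Kb[[z]]$ be a primitive of $\omega$. Since
  $L^i\omega=d(v^ih)$, the series $v^ih$ is regular for $i\leq j$.
  Subtracting an element of $\Kb[[w]]$, we can assume that either $h=0$
  or the order $n$ of $h$ is not a multiple of $m+1$. In the second
  case \eqref{order} shows that $v^jh$ has order $n-j(m+1)$. So
  $n\geq j(m+1)$.
\end{proof}

\begin{lemma}\label{double}
  Assume that $2q\geq g+2$ and $g\geq10^{10}r$. Then $r\geq1$, the
  kernel of $v$ is the function field of a curve $Y$, and $C\to Y_K$
  has degree two.
\end{lemma}

\begin{proof}
  If $r=0$, Lemma \ref{cdf} gives $2q\leq g+1$. So $r\geq1$. Set
  $j=\lfloor g/(20r)\rfloor$ and $a=\dim V_j$. By \eqref{codim}
  \[
    a\geq 9g/20+1 .
  \]
  Let $\Lambda\subset H^0(C,\omega_C^{\otimes3})$ be spanned by the
  products $\omega_1\omega_2\omega_3$ and the Wronskians
  $\omega_1^2\,d(\omega_2/\omega_1)$ of elements of $V_j$. Clearly
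  $\dim\Lambda\geq a$. Let $X$ be the image of the map defined by
  $\Lambda$, let $C'$ be its normalization, and let $e$ be the degree
  of $C\to C'$. If $\omega_1,\omega_2\in V_j$ are independent, both
  $y=\omega_2/\omega_1$ and $dy/\omega_1$ are functions on $C'$. So all
  the forms in $V_j$ come from $C'$. It follows that $e(a-1)\leq g-1$,
  whence $e\leq2$.

  Assume first that $e=2$. Then $C'=C/\iota$ for an involution $\iota$,
  and $g(C')\leq(g+1)/2$. The invariant part of $V$ has dimension at
  least $a$. So the fibration with generic fibre $C'$ has relative
  irregularity at least $a>(5g(C')+1)/6$. By \eqref{fivesix} it is
  isotrivial, and by \ref{setting} we have $C'=Y_K$ for a complex curve
  $Y$. Choose independent forms
  $\sigma_1,\sigma_2\in H^0(Y,\omega_Y)\otimes K\subset W$ that restrict
  to elements of $V_j\subset V_1$. Their contractions with $v$ are in
  $K$, while $\sigma_1=y\sigma_2$ with $y\notin K$. Hence both
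  contractions vanish. So $\bC(Y)\subset\ker v$. Equality holds: the
  field $\ker v$ has transcendence degree one, and if it were larger
  than $\bC(Y)$, then $C$ would be constant. This proves the lemma when
  $e=2$.

  Assume now that $e=1$. We first bound the degree of $D$. Let $p$ be a
  point with $m=m_p\geq1$ and set $N=j(m+1)$. By Lemma \ref{local}
  every $P\in\Lambda\otimes\Kb$ can be written as
  \[
    P=P^++O(z^{N-2})\,dz^3,\qquad P^+\in\Kb[[w]]\,dw^3 .
  \]
  Choose $P_0$ with the least order $\beta_p$ at $p$ and set
  $M=N-2-\beta_p$. If $M>0$, then $P/P_0=P^+/P_0^++O(z^M)$ and
  $P^+/P_0^+\in\Kb[[w]]$. So the complete local ring of the branch of
  $X$ defined by $p$ is contained in $\Kb[[w]]+z^M\Kb[[z]]$. Its
  colength in $\Kb[[z]]$ is therefore at least
  \[
    M-j=jm-2-\beta_p\geq(j-2)m-\beta_p .
  \]
  This estimate is trivially true if $M\leq0$. The sum of the colengths
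  is at most $p_a(X)$, and $\sum_p\beta_p\leq6g$. Since $\deg X\leq6g$
  and $a-2\geq2g/5$, inequality \eqref{castelnuovo} gives
  $p_a(X)\leq45g$. Thus $(j-2)\deg D\leq51g$. As $j-2\geq g/(21r)$, we
  obtain
  \begin{equation}\label{degree}
    \deg D\leq1100\,r .
  \end{equation}

  Next we show that $v$ descends to a curve of small genus. Set
  $R_i=R+v(R)+\dots+v^i(R)$ and $F_i=K(R_i)$. Each $R_i$ is a
  $K$-subspace of $H^0(C,(2i+1)D)$, by \eqref{growth}. The space $R$
  maps $C$ onto a nondegenerate curve in $\bP^r$, which has degree at
  least $r$. So $[F:F_0]\leq1100<2^{11}$. Consequently there is
  $i\leq10$ with $F_{i+1}=F_i$, and this field is stable under $v$. Let
  $\psi:C\to C_0$ be the map of smooth curves corresponding to
  $F_i\subset F$. The curve $C_0$ has a nondegenerate birational model
  of degree at most $21\deg D$ in a projective space of dimension at
  least $r$. Either $C_0$ is rational or \eqref{castelnuovo} applies,
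  and by \eqref{degree}
  \[
    g(C_0)\leq(21\cdot1100)^2\,r\leq g/6 .
  \]

  The map $\psi$ extends to a generically finite rational map of
  surfaces. For a holomorphic $1$-form $\sigma$ on $S$ the form
  \[
    \sigma^0=\sigma-\frac1{\deg\psi}\,\psi^*\tr_\psi\sigma
  \]
  is again holomorphic. Since $F_i$ is stable under $v$, the trace
  commutes with contraction by $v$. Since
  $\langle\sigma,v\rangle\in R\subset F_i$, we get
  $\langle\sigma^0,v\rangle=0$. If $\sigma^0_C=0$, then $\sigma_C$
  comes from $C_0$. So the forms $\sigma_C^0$ span a space of dimension
  at least $q-g(C_0)\geq g/3+1$. By Lemma \ref{cdf} we have
  $\ker v=\bC(Y)$, and the degree of $C\to Y_K$ is at least two and
  less than three.
\end{proof}

\section{Proof of the Theorems}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{main}]
  We can assume that $2q\geq g+2$. Choose $E_i$ and $\ell_i$ as in
  Proposition \ref{formula}, with the $\ell_i$ invariant under
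  $\Aut(C)$ in case (i). Set
  \[
    W'=\ker\ell_1\cap\dots\cap\ker\ell_\rho\subset W .
  \]
  Then $\dim W'\geq q+1-\rho$. Since $\ell_1(dt)=1$, restriction embeds
  $W'$ in $V_K$. By \eqref{projection} the adjoint forms of $W'$ lie in
  $\ker\pi$.

  Assume first that these adjoint forms are not all zero. Choose
  $\sigma\in W'$ such that the space $I=\{\sigma,W'\}$ has the largest
  possible dimension. Let $\tau\in W'$ satisfy $\{\sigma,\tau\}=0$. For
  every $\sigma'\in W'$ we have $\{\sigma',\tau\}\in I$. Otherwise
  $\{\sigma+c\sigma',W'\}$ would have larger dimension for general
  $c\in K$. Now $\tau=h\sigma$ for some $h\in F$, and
  $\{\sigma',\tau\}=-h\{\sigma,\sigma'\}$. Thus $hI\subset I$. As $I$
  is non-zero and finite-dimensional, $h$ is algebraic over $K$, so
  $h\in K$. This proves that $\dim I=\dim W'-1$. Hence
  \[
    g-q=\dim\ker\pi\geq q-\rho .
  \]
  Since $\rho\leq2\rho^2-1$, both (i) and (ii) hold in this case.

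  Assume now that $\{W',W'\}=0$. Then $W'$ spans a line over $F$, and
  this line does not contain $dt$. Let $v$ be the derivation with
  $v(t)=1$ on which $W'$ vanishes. In the notation of \ref{filtration}
  we have $r+1\leq\rho$. By Lemma \ref{double} we have $r\geq1$ and
  $\ker v=\bC(Y)$, where $C\to Y_K$ is a double cover. Let $\iota$ be
  its involution, and use the signs $\pm$ for the eigenspaces of
  $\iota$. The derivations $v$ and $\iota v\iota$ agree on $K(Y)$, so
  $v$ commutes with $\iota$. The forms on $Y$ pull back to holomorphic
  forms on $S$ that vanish on $v$. Therefore
  \begin{equation}\label{plus}
    H^0(C,\omega_C)^+=V_K^+\subset V_1,\qquad\langle W^+,v\rangle=K .
  \end{equation}
  Since $r\geq1$, there is $\tau\in W^-$ such that
  $\varphi=\langle\tau,v\rangle\neq0$.

  In case (i) the $\ell_i$ are invariant, so they vanish on $W^-$. Then
  $\tau\in W'$ and $\varphi=0$. This contradiction proves (i).

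  To prove (ii) we bound $\dim V^-$. Set $E=\sum_i\ell_i(\tau)E_i$ and
  let $E^{(n)}$ be its $n$-th derivative with respect to $t$. For
  $\sigma\in W'$ we have $\{\tau,\sigma\}=\varphi\,\sigma_C$, as one
  sees by contracting $\tau\wedge\sigma$ with $v$. So
  $\varphi\,\sigma_C$ is regular, and
  $\pi(\varphi\,\sigma_C)=E\sigma_C$ by \eqref{projection}. Let $U_1$
  be the intersection of $V_K^-$ with the image of $W'$ and define
  \[
    U_{n+1}=\{\omega\in U_n:\nabla\omega\in U_n\}.
  \]
  Then $U_1\subset V_1$. As in \ref{filtration}, the codimension of
  $U_n$ in $V_K^-$ is at most $n(\rho-1)$. We claim that
  \begin{equation}\label{ode}
    (v^n\varphi)\,\omega=E^{(n)}\omega\qquad
    \text{for }n\geq0\text{ and }\omega\in U_{n+1}.
  \end{equation}
  The function $\varphi$ is anti-invariant. So for $\omega\in U_1$ the
  regular form $\varphi\omega$ is invariant, and by \eqref{plus} it
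  equals its projection $E\omega$. This is the case $n=0$. Assume
  \eqref{ode} for some $n$ and take $\omega\in U_{n+2}$. Both sides of
  \eqref{ode} lie in $V_K^+$. Since $L=\nabla$ on $V_1$, applying $L$
  gives
  \[
    (v^{n+1}\varphi)\,\omega+(v^n\varphi)\nabla\omega
    =E^{(n+1)}\omega+E^{(n)}\nabla\omega .
  \]
  The second terms agree because $\nabla\omega\in U_{n+1}$. The claim
  follows.

  The endomorphisms $E^{(0)},\dots,E^{(\rho)}$ lie in the $K$-span of
  $E_1,\dots,E_\rho$. So they satisfy a non-trivial relation
  $\sum_nc_nE^{(n)}=0$ over $K$. By \eqref{ode} the function
  $\sum_nc_nv^n\varphi$ annihilates $U_{\rho+1}$. This function is not
  zero. Indeed $\varphi\notin K$, so by \eqref{growth} it has a pole at
  a point of $D$, and by \eqref{order} the functions $v^n\varphi$ have
  distinct orders there. Hence $U_{\rho+1}=0$ and
  $\dim V^-\leq\rho^2-1$. Finally
  \[
    2q=2g(Y)+2\dim V^-\leq g+1+2(\rho^2-1).\qedhere
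  \]
\end{proof}

For the second theorem we use cyclic covers of the line branched at
four points. The way they produce flat unitary summands is taken from
\cite{CD}, where the curves below appear for $k=3$; see also \cite{Lu}.

\begin{proof}[Proof of Theorem \ref{examples}]
  Write $k=2c+1$ and $n=g+1$. For $t\neq\pm2$ let $C_t$ be the smooth
  projective model of
  \[
    y^n=h_t(x),\qquad h_t(x)=x\,(x^2+tx+1)^c .
  \]
  Since $n\equiv1\pmod{ck}$, the function $x$ is totally ramified over
  four points, with exponents $1,c,c,-k$. So $C_t$ has genus $n-1=g$.
  The cross-ratio of the four points varies and a curve of genus $g$
  has finitely many automorphisms. Hence the family is not isotrivial.
  Let $f$ be a semistable model, obtained after a finite base change.

  The group $H^1(C_t,\bC)$ splits into two-dimensional flat eigenspaces
  indexed by $i=1,\dots,n-1$. Let $\operatorname{fr}$ denote the
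  fractional part. By \cite[\S2]{DM} (see also \cite[\S3]{CD}) the
  $(1,0)$-part of the $i$-th eigenspace has dimension
  \[
    \operatorname{fr}\Bigl(\frac in\Bigr)
    +2\operatorname{fr}\Bigl(\frac{ci}n\Bigr)
    +\operatorname{fr}\Bigl(-\frac{ki}n\Bigr)-1
    =\Bigl\lfloor\frac{ki}n\Bigr\rfloor
    -2\Bigl\lfloor\frac{ci}n\Bigr\rfloor .
  \]
  This number is zero exactly when $s/c\leq i/n<(2s+1)/k$ for some
  integer $s$ with $0\leq s\leq c-1$. The number of such indices $i$ is
  \[
    \sum_{s=0}^{c-1}\Bigl(\Bigl\lfloor\frac{n(2s+1)}k\Bigr\rfloor
    -\Bigl\lfloor\frac{ns}c\Bigr\rfloor\Bigr)
    =g\sum_{s=0}^{c-1}\Bigl(\frac{2s+1}k-\frac sc\Bigr)
    =\frac{g(k+1)}{4k}.
  \]
  The complex conjugates of these eigenspaces are local systems of rank
  two and of pure type $(1,0)$, so they are unitary. On the semistable
  model their local monodromies are also unipotent, hence trivial. Thus
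  they are contained in the flat unitary summand of $f_*\omega_{S/B}$,
  and $u_f\geq g(k+1)/(2k)$.

  It remains to compute the gonality. The function $y$ has degree $k$
  and has a simple zero over $x=0$. Counted with multiplicity, $h_t'$
  has at most two zeros that are not zeros of $h_t$. So the
  ramification divisor of $y$ has degree at most two in each fibre over
  $\bC^*$. Suppose that $y$ factors as $C_t\to Z\to\bP^1$, with both
  degrees larger than one. Since $k$ is odd, $C_t\to Z$ has degree at
  least three. A ramification point of $Z\to\bP^1$ then contributes at
  least three to the ramification of $y$ in its fibre. So $Z\to\bP^1$
  is branched only over $0$ and $\infty$, and it is totally ramified
  there. This is impossible, as $y$ has a simple zero.

  Therefore $y$, together with any non-constant function of degree
  $k'<k$, would generate $\bC(C_t)$. The Castelnuovo--Severi inequality
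  would give $g\leq(k-1)(k'-1)\leq(k-1)(k-2)$, against the assumption.
  So $C_t$ has gonality $k$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AP} A.~Albano and G.~P. Pirola. Dihedral monodromy and Xiao
  fibrations. \emph{Ann. Mat. Pura Appl. (4)}, 195, 2016.

\bibitem{BGN} M.~A. Barja, V.~Gonz\'alez-Alonso, and J.~C. Naranjo.
  Xiao's conjecture for general fibred surfaces. \emph{J. Reine Angew.
  Math.}, 739, 2018.

\bibitem{Cai} J.-X. Cai. Irregularity of certain algebraic fiber
  spaces. \emph{Manuscripta Math.}, 95, 1998.

\bibitem{CD} F.~Catanese and M.~Dettweiler. Vector bundles on curves
  coming from variation of Hodge structures. \emph{Internat. J. Math.},
  27, 2016. arXiv:1505.05064.

\bibitem{CP} A.~Collino and G.~P. Pirola. The Griffiths infinitesimal
  invariant for a curve in its Jacobian. \emph{Duke Math. J.}, 78,
  1995.

\bibitem{DM} P.~Deligne and G.~D. Mostow. Monodromy of hypergeometric
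  functions and non-lattice integral monodromy. \emph{Publ. Math.
  IH\'ES}, 63, 1986.

\bibitem{FNP} F.~F. Favale, J.~C. Naranjo, and G.~P. Pirola. On the
  Xiao conjecture for plane curves. \emph{Geom. Dedicata}, 195, 2018.

\bibitem{GST} V.~Gonz\'alez-Alonso, L.~Stoppino, and S.~Torelli. On the
  rank of the flat unitary summand of the Hodge bundle. \emph{Trans.
  Amer. Math. Soc.}, 372, 2019.

\bibitem{H} J.~Harris. \emph{Curves in projective space}. With the
  collaboration of D.~Eisenbud. Presses de l'Universit\'e de
  Montr\'eal, 1982.

\bibitem{Haz} F.~Hazama. Algebraic cycles on nonsimple abelian
  varieties. \emph{Duke Math. J.}, 58, 1989.

\bibitem{Lu} X.~Lu. Family of curves with large unitary summand in the
  Hodge bundle. \emph{Math. Z.}, 291, 2019.

\bibitem{P} G.~P. Pirola. On a conjecture of Xiao.  \emph{J. Reine Angew. Math.}, 431, 1992.

\bibitem{PT} G.~P. Pirola and S.~Torelli. Massey products and Fujita
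  decompositions on fibrations of curves. \emph{Collect. Math.}, 71,
  2020.

\bibitem{R} K.~A. Ribet. Hodge classes on certain types of abelian
  varieties. \emph{Amer. J. Math.}, 105, 1983.

\bibitem{X1} G.~Xiao. Fibered algebraic surfaces with low slope.
  \emph{Math. Ann.}, 276, 1987.

\bibitem{X2} G.~Xiao. Irregularity of surfaces with a linear pencil.
  \emph{Duke Math. J.}, 55, 1987.

\end{thebibliography}
\end{document}
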